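\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
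\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The cone conjecture for Fano manifolds of index $n-2$ over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a Fano manifold of dimension $n\geq 3$ with $-K_Z=(n-2)H$, and let $X$ be its blowup along a smooth curve cut out by $n-1$ members of $|H|$. We prove the Morrison--Kawamata conjecture for the nef and movable cones of $X$ over an arbitrary field, with no genericity assumption. The result was previously known only in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

The nef and movable cones of a projective variety organize its contractions and its birational models. For a Calabi--Yau pair these cones can be far from polyhedral. The Morrison--Kawamata conjecture \cite{Mor,Kaw,Tot} asserts that they become polyhedral modulo automorphisms and pseudo-automorphisms, respectively (see \S\ref{s-conj}). In higher dimensions most progress depends on the minimal model program, and is therefore confined to characteristic zero.

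Let $Z$ be a Fano manifold of dimension $n\geq3$ with $-K_Z\sim(n-2)H$. Let $V\subset|H|$ be a linear system of dimension $n-2$ whose base scheme is a smooth curve $C$, and let $X$ be the blowup of $Z$ along $C$. Then $V$ defines a fibration $f\colon X\to\PP^{n-2}$ in surfaces with trivial canonical bundle. Coskun and Prendergast-Smith \cite{CP} studied these varieties for $n\geq4$ in characteristic zero. They showed that the nef cone is rational polyhedral for general $V$. They verified the conjecture for the movable cone when $\rho(Z)=1$, and for six types of $Z$ of higher Picard rank with $V$ general or very general.

The characteristic zero case has since been settled. After work on the relative conjecture by Li and Zhao \cite{LZ,Li}, Xu \cite{Xu1} proved the conjecture for all klt Calabi--Yau pairs with $\kappa(-K_X)\geq\dim X-2$ over fields of characteristic zero. He has also treated all rationally connected complex pairs, assuming the existence of good minimal models \cite{Xu2}. These arguments use the full minimal model program, which in positive characteristic is not known in dimension four or more. Results in positive characteristic include $K3$ surfaces for $p\neq2$ \cite{LM,BLL} and Enriques surfaces \cite{BMS}. Our main result removes the restriction on the field.

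\begin{theorem*}[\ref{t-mov}, \ref{t-field}]
Let $k$ be any field, and let $Z$, $V$ and $X$ be as above and defined over $k$. Then the Morrison--Kawamata conjecture holds for the nef cone and for the movable cone of every klt Calabi--Yau pair $(X,\Delta)$. If $n\geq4$, the nef cone of $X$ is rational polyhedral and is spanned by effective classes.
\end{theorem*}

All characteristics are allowed, including $2$, and $f$ need not have any smooth fiber. The case $n=3$ covers anticanonical pencils with smooth base curve on all Fano threefolds. The proof also describes the birational models of $X$.

\begin{theorem*}[\ref{t-nef}, \ref{t-mov}]
Suppose that $k$ is algebraically closed. Every small $\QQ$-factorial modification of $X$ is smooth, is obtained from $X$ by finitely many flops over $\PP^{n-2}$, and satisfies the conjecture for the nef cone.
\end{theorem*}

If $H$ is very ample, a general $V$ has a smooth base curve. Conversely, a smooth base curve forces $|H|$ to be basepoint-free (Proposition \ref{p-H}). This rules out one entry in the list of \cite{CP}, the product of $\PP^1$ with a del Pezzo threefold of degree one, where the base curve is always reducible. We prove nothing about smaller index, and we do not compute explicit fundamental domains.

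As in \cite{Kaw,Tot,CP}, the plan is to lift a fundamental domain from the generic fiber. Three steps need a substitute for the minimal model program. First, we construct the flops by Koll\'ar's involution \cite{Kflop}, after a discrepancy estimate in the style of Reid \cite{Reid} shows that only double points occur; Tanaka \cite{Tflop} did this for threefolds in characteristic $p$. Second, $K_X$ is divisible by $n-2$, so deformation theory on the smooth models leaves no room for flips. For fourfolds this observation is in \cite{CP}. Third, we show that nef divisors are effective by moving sections from a threefold along rational curves. The automorphisms come from lifting $K3$ surfaces to characteristic zero, as in \cite{LM}.

\subsection*{Organization of the paper}
We state the conjecture in \S\ref{s-conj} and study $f$ and $|H|$ in \S\ref{s-fano}. In \S\ref{s-gen} we construct the automorphisms and the flops. The nef cone is treated in \S\ref{s-nef} and the movable cone in \S\ref{s-mov}. The ground field is algebraically closed in \S\S\ref{s-fano}--\ref{s-mov}, and arbitrary in \S\ref{s-field}.

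\section{The Morrison--Kawamata conjecture}\label{s-conj}

Let $X$ be a $\QQ$-factorial projective variety. We write $\Nef(X)$ and $\Mov(X)$ for the closed nef and movable cones in $N^1(X)$. A superscript $e$ denotes the intersection with the cone generated by effective divisors. For a closed cone $\cK$, we write $\cK_+$ for the convex hull of its rational points.

A \emph{pseudo-isomorphism} is a birational map that is an isomorphism in codimension one. A \emph{small $\QQ$-factorial modification} (SQM) of $X$ is a pseudo-isomorphism to a $\QQ$-factorial projective variety $X'$. It identifies $N^1(X')$ with $N^1(X)$ and places $\Nef(X')$ inside $\Mov(X)$. A pair $(X,\Delta)$ with $\Delta\geq0$ is \emph{klt Calabi--Yau} if $K_X+\Delta\equiv0$ and every prime divisor over $X$ has discrepancy greater than $-1$.

\begin{conjecture}[Morrison--Kawamata]\label{conj}
Let $(X,\Delta)$ be a klt Calabi--Yau pair.
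\begin{enumerate}
\item The image of $\Aut(X,\Delta)$ in $GL(N^1(X))$ has a rational polyhedral fundamental domain on $\Nef(X)^e$, and finitely many orbits on the faces that correspond to contractions.
\item The image of $\PsAut(X,\Delta)$ has a rational polyhedral fundamental domain on $\Mov(X)^e$, and finitely many orbits on the nef cones of SQMs.
\end{enumerate}
\end{conjecture}

In (1), the statement on faces follows from the existence of the fundamental domain $\Pi$. Indeed, the relative interior of each face of $\Pi$ lies in the relative interior of a single face of the nef cone.

We will use some characteristic-free facts about the discrepancy $a(E)$ of a prime divisor $E$ over a smooth $n$-fold. If functions $\varphi_1,\dots,\varphi_n$ have Jacobian determinant $J\neq0$ in local coordinates along the center of $E$, then
\begin{equation}\label{e-jac}
a(E)+1+\ord_EJ\ \geq\ \textstyle\sum_i\ord_E\varphi_i,
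\end{equation}
because $\bigwedge d\varphi_i/\varphi_i$ has at most a simple pole along $E$. In particular $a(E)+1\geq\sum\ord_Eu_i$, where the $u_i$ are regular parameters at the generic point of the center. If $a(E)=1$, the center has codimension two and $E$ is obtained by blowing it up \cite[Lemmas 2.29 and 2.45]{KM}.

\section{Fano manifolds of index $n-2$}\label{s-fano}

Put $r=n-2$ and $P=\PP^r$. Let $F\cong C\times P$ be the exceptional divisor of $X\to Z$, and let $G=H-F=f^*\OO_P(1)$. Then $-K_X\sim rG$. We denote the generic fiber of $f$ by $X_\eta$. It is a regular surface over $k(P)$.

\subsection*{The fibers}

\begin{proposition}\label{p-fib}
The morphism $f$ is flat. Every geometric fiber $S$ is a normal connected local complete intersection surface with $\omega_S\cong\OO_S$ and $H^1(S,\OO_S)=0$. The group
\[
N:=\Pic(X_\eta)=\Pic(X)/\ZZ G\cong\Pic(Z)
\]
is a lattice of signature $(1,\rho-1)$, where $\rho=\rho(Z)$.
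\end{proposition}

\begin{proof}
The fiber $S$ is cut out in $Z$ by $r$ members of $V$, and one more member cuts out $C$ on $S$. So $S$ is smooth of dimension two along the ample divisor $C$. Every closed subset of $S$ of positive dimension meets $C$. Hence $S$ is a local complete intersection surface with finitely many singular points. It is therefore normal, $f$ is flat, and $\omega_S\cong\OO_S$ by adjunction.

The complement $Z\setminus S$ is a union of $r$ affine open sets. By Artin vanishing and Poincar\'e duality, $H^i_c(Z\setminus S,\ZZ/\ell)=0$ for $i\leq2$ and $\ell$ invertible in $k$. Thus $S$ is connected and $H^1(S,\ZZ/\ell)=H^1(Z,\ZZ/\ell)$. The manifold $Z$ is rationally chain connected \cite[V.2.13]{Kol}, so $\Pic(Z)$ is finitely generated, and this group vanishes for large primes $\ell$. The proper group scheme $\Pic^0_S$ therefore has dimension zero, which gives $h^1(\OO_S)\leq h^2(\OO_S)=1$. Now let $Z_3$ be the threefold defined by $r-1$ of the equations of $S$. Its dualizing sheaf is $\OO(-S)$, so
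\[
2-h^1(\OO_S)=\chi(\OO_{Z_3})-\chi(\omega_{Z_3})=2\chi(\OO_{Z_3})
\]
is even. Hence $h^1(\OO_S)=0$.

Since the fibers are integral, every vertical prime divisor is the pullback of a hypersurface. So $\Pic(X_\eta)=\Pic(X)/\ZZ G\cong\Pic(Z)$. A numerically trivial line bundle on $X_\eta$ has $\chi=2$, so it or its dual has a section, and it is trivial. The signature is given by the Hodge index theorem.
\end{proof}

It follows that numerical and linear equivalence agree on $X$. It also follows that an effective divisor $\Delta\equiv-K_X$ is pulled back from $P$, so every pseudo-automorphism of $X$ over $P$ preserves $\Delta$. A suitable multiple of the sum of many general members of $|G|$ gives a klt Calabi--Yau pair.

\subsection*{The linear system $|H|$}

\begin{proposition}\label{p-H}
The linear system $|H|$ is basepoint-free, and at least one of the following holds.
\begin{enumerate}
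\item[(a)] Some $r$ members of $|H|$ cut out a smooth surface, and $\rho\leq9$.
\item[(b)] Either $\rho=1$, or $\rho=2$ and $N$ has a nonzero isotropic vector.
\end{enumerate}
\end{proposition}

\begin{proof}
A basis of $V$ gives a chain of divisors $Z=Z_n\supset\dots\supset Z_2=S\supset Z_1=C$. The curve $C$ is connected and $H|_C=K_C$, so its genus $g$ is at least $2$. For $m>0$ we have $h^0(\OO_{mC})=1$. Together with $H^1(\OO_S)=0$ and duality, this gives $H^1(S,mH)=0$ for all $m\in\ZZ$. The same vanishing follows on each $Z_j$ with $j\geq3$, by induction on $j$ and ascending induction on $m\ll0$. Hence $\bigoplus H^0(Z,mH)$ modulo the ideal generated by $V$ is the canonical ring of $C$. In particular $|H|$ is basepoint-free and $h^0(H)=g+n-1$.

For the rest of the proof we may take $V$ general. If $C$ is not hyperelliptic, then $H$ is very ample by Noether's theorem. Otherwise the finite morphism $\varphi\colon Z\to W\subset\PP^{g+n-2}$ defined by $|H|$ is not birational. Since $H^n=2g-2$ and $\deg W\geq g-1$, the map $\varphi$ has degree two and $W$ has minimal degree.

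So $W$ is a projective space, a quadric, a rational normal scroll or a cone over the Veronese surface \cite{EH}. It is $\QQ$-factorial, being a normal finite image of a smooth variety. This excludes cones over scrolls of dimension at least two. If $W$ were a cone over a rational normal curve of degree $d\geq2$, then $H$ would be divisible by $d$ with $H^n=2d$, which is impossible. If $W$ is a cone over the Veronese surface, then $H$ is divisible by $2$ and $H^n=8$, so $n=3$. Thus the singular locus of $W$ has codimension at least four, except that it may be a point when $n=3$.

If $\varphi$ is inseparable, then $\rho=\rho(W)\leq2$. Equality means that $W$ is a smooth scroll, and then a fiber of the scroll gives an isotropic vector. This is case (b).

If $\varphi$ is separable, then over the smooth locus of $W$ it is generically \'etale and $d\varphi$ has corank at most one. Let $d\varphi$ have corank $j\in\{0,1\}$ at $x$. For $c\leq r$ linear forms, vanishing at $x$ with dependent differentials is a condition of codimension $n-j+1$. Such points $x$ form a set of dimension at most $n-j$. So general complete intersections of dimensions two and three are smooth, as they are when $H$ is very ample.

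A smooth threefold section $Z_3$ is Fano, its anticanonical system is basepoint-free, and $N$ injects into $N^1(Z_3)$. In every characteristic, a Fano threefold of Picard rank at least $6$ is the product of $\PP^1$ with a del Pezzo surface (see \cite[\S1]{Tfano}). That surface cannot have degree one here, so $\rho\leq9$.
\end{proof}

\section{Generalities on cones and fibrations}\label{s-gen}

\subsection{Looijenga's theorem}

\begin{theorem}[{\cite[4.1, 4.14]{Loo}}]\label{t-loo}
Let $\cK$ be a closed convex cone with nonempty interior that contains no line. Let $\Gamma$ be a group of linear maps preserving $\cK$ and a lattice. Suppose that the translates of a rational polyhedral cone $\Pi\subset\cK$ cover the interior of $\cK$. Then $\Gamma\cdot\Pi=\cK_+$, and $\Gamma$ has a rational polyhedral fundamental domain on $\cK_+$.
\end{theorem}

Let $\cC\subset N_\RR$ be the closure of the component of $\{x^2>0\}$ that contains $H$. By reduction theory \cite[Chapter II]{AMRT}, the theorem applies to $\cC$ and any subgroup of finite index in $O(N)$ that preserves $\cC$.

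\subsection{Relative nef cones}

\begin{definition}
A \emph{model} is a smooth projective variety $X'$ together with a pseudo-isomorphism $X\dashrightarrow X'$ over $P$, such that $X'\to P$ is flat with geometrically integral fibers.
\end{definition}

We use the letters $f$ and $G$ on every model. Each model has generic fiber $X_\eta$ and satisfies $-K_{X'}\sim rG$. In particular, $a(E)$ does not depend on the model. A geometric fiber $S$ of a model may be non-normal. By flatness it still has $\omega_S\cong\OO_S$ and $\chi(\OO_S)=2$, and hence $h^1(\OO_S)=0$.

Let $q\colon N^1(X)\to N_\RR$ be the restriction map, whose kernel is $\RR G$. We write $D^2$ for $q(D)^2$, so that $\chi(S,D)=2+D^2/2$. The $f$-nef classes on $X'$ define a cone
\[
\Nef(X'/P)\subset\Nef(X_\eta)\subset\cC .
\]

\begin{lemma}\label{l-semi}
Let $D$ be an $f$-nef divisor on a model.
\begin{enumerate}
\item Suppose $D^2>0$. Then each geometric fiber $S$ contains only finitely many $D$-trivial curves, and $H^1(\OO_T)=0$ for every subscheme $T\subset S$ supported on them.
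\item $D$ is $f$-semiample.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a resolution $\tilde S\to S$ the $D$-trivial curves form a negative definite configuration. So they are finite in number, and every regular function on $S\setminus T$ is constant. Thus $h^2(I_T)=\dim\Hom(I_T,\OO_S)=1$. The exact sequence
\[
0\to H^1(\OO_T)\to H^2(I_T)\to H^2(\OO_S)\to0
\]
gives the claim.

(2) We may assume $q(D)\neq0$. Suppose first that $D^2=0$. Then $h^0(S,D)\geq2$. Choose a pencil in $|D|$, and write its pullback to $\tilde S$ as a moving part $M$ plus a fixed part $B$. We have $D\cdot M=M^2=M\cdot B=0$. So $M$ is basepoint-free and numerically proportional to $D$, and its general members avoid $B$. They therefore descend to disjoint, algebraically equivalent Cartier divisors on $S$. Since $H^1(\OO_S)=0$, these divisors are linearly equivalent, and $D|_S$ is semiample.

In characteristic zero, $D$ is now nef and abundant on the generic fiber in all cases, and $K_{X'}$ is trivial over $P$. Kawamata's theorem \cite[Theorem 1.1]{Fuj} then gives (2).

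In characteristic $p$, a line bundle that is semiample on the fiber over every scheme point is relatively semiample \cite[Theorem 1.1]{CT}. It remains to treat $D|_S$ when $D^2>0$. By Keel's theorem \cite[Theorem 0.2]{Keel}, it is enough that $D$ be semiample on the reduced union of the $D$-trivial curves. By (1), it is trivial there.
\end{proof}

Let $\cH$ be the $O(N)$-invariant set of hyperplanes $\delta^\perp\subset N_\RR$ with $\delta\in N^*$ and $-2\leq\delta^2<0$.

\begin{lemma}\label{l-wall}
Let $\cK$ be $\Nef(X_\eta)$, or $\Nef(X'/P)$ for a model $X'$. Then $\cK$ is locally rational polyhedral in the interior of $\cC$, and each of its facets there lies in a member of $\cH$.
\end{lemma}

\begin{proof}
An interior point of $\cC$ has a neighborhood in the cone spanned by finitely many integral classes $D_i$ of positive square. Each $D_i$ is effective on every fiber. A curve in a fiber that is negative on $D_i$ is a component of a member of $|D_i|$, so it has bounded degree. Such curves have only finitely many numerical classes, which proves the first claim.

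Choose an integral class $D$ with $D^2>0$ in the relative interior of a facet. We claim that there is a $D$-trivial curve in a normal fiber $X'_\tau$, for some scheme point $\tau\in P$. For $\Nef(X_\eta)$ we take $\tau=\eta$. Otherwise, a $D$-trivial curve in a closed fiber is isomorphic to $\PP^1$ by Lemma \ref{l-semi}. It is $K$-trivial, so it moves in a family of dimension at least $n-3=r-1$. Each fiber contains finitely many such curves. Hence one occurs over a point $\tau$ of codimension at most one.

Suppose that $\tau$ has codimension one, and let $\xi$ be a point of codimension one in $X'_\tau$. Blowing up $X'$ at $\xi$ gives a divisor $E$ with $a(E)=1$. So $E$ is also obtained by blowing up $X$ at a point of codimension one in $X_\tau$. As $X_\tau$ is normal, a uniformizer of $\OO_{P,\tau}$ has order one along $E$. This says that $X'_\tau$ is regular at $\xi$. Being Cohen--Macaulay, $X'_\tau$ is normal, and the claim is proved.

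Let $L$ be the strict transform of our curve on the minimal resolution $\tilde S$ of $X'_\tau$, and put $d=h^0(\OO_L)$. The divisor $-K_{\tilde S}$ is effective and exceptional, so $K_{\tilde S}\cdot L\leq0$. Adjunction gives $L^2\geq-2d$. The functional $\delta(x)=(x\cdot L)/d$ is integral on $N$ and defines the facet. The orthogonal complement of $N$ in $N^1(\tilde S)$ is negative definite, so $\delta^2\geq L^2/d^2\geq-2$. Finally $\delta^2<0$ because $\delta\cdot D=0$.
\end{proof}

A \emph{cell} is a rational polyhedral cone of full dimension in $\cC$ whose interior meets no member of $\cH$. The first part of the next lemma is standard; compare \cite{MY}.

\begin{lemma}\label{l-cell}
\begin{enumerate}
\item Only finitely many members of $\cH$ pass through the interior of a given rational polyhedral cone of full dimension in $\cC$. Such a cone is therefore a finite union of cells.
\item Let $\cK$ be as in Lemma \ref{l-wall}. A cell that meets the interior of $\cK$ lies in $\cK$. Every class in $\cK$ that is rational, or effective on $X_\eta$, lies in a cell contained in $\cK$.
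\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\delta^\perp$ passes through the interior, then $\alpha=\delta\cdot x>0$ and $\beta=\delta\cdot y<0$ for two integral generators $x,y$ of the cone. The Gram determinant of $x,y,\delta$ is nonnegative, so
\[
2(x\cdot y)|\alpha\beta|\leq|\delta^2|\,(x\cdot y)^2\leq2(x\cdot y)^2 .
\]
This bounds the integers $\alpha$ and $\beta$. Since $(x+y)^2>0$ and $\delta^2\geq-2$, there are only finitely many $\delta$.

(2) The first statement follows from Lemma \ref{l-wall}. For the second, we first note that the given class $x$ lies in $\cC_+$. This is clear unless $x$ is effective with $x^2=0$. In that case $x$ is orthogonal to its components, so it spans the radical of the rational subspace that they generate. Now take a rational polyhedral cone of full dimension in $\cC$ that contains $x$ and an interior point $y$ of $\cK$. One of its cells contains $x+\epsilon y$ for arbitrarily small $\epsilon>0$, and this cell is as required.
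\end{proof}

\subsection{$K3$ surfaces}

The following is a form of the theorem of Matsusaka and Mumford \cite{MM}.

\begin{lemma}\label{l-ext}
Let $\cS$ be a regular scheme, flat and projective over an excellent discrete valuation ring, with geometrically integral fibers and trivial relative dualizing sheaf. Every automorphism $g$ of the generic fiber extends to a pseudo-automorphism of $\cS$. If $g$ takes some relatively ample class to a relatively ample class, it extends to an automorphism.
\end{lemma}

\begin{proof}
Consider the normalized graph of $g$ and its two projections to $\cS$. Their relative canonical divisors $E_1$ and $E_2$ are effective, with support equal to the respective exceptional divisors. The difference $E_1-E_2$ is principal and vertical, so it is a multiple of the special fiber of the graph. If the two strict transforms of the special fiber of $\cS$ were distinct, they would have coefficients of opposite signs in $E_1-E_2$. So they coincide. For the last statement, take $\operatorname{Proj}$ of the section rings.
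\end{proof}

Besides the complex Torelli theorem, we need three facts about a $K3$ surface over an algebraically closed field.
\begin{itemize}
\item In characteristic $p$, it lifts to a discrete valuation ring of characteristic zero together with any saturated sublattice of its Picard group that has rank at most $9$ and contains an ample class. See \cite[Proposition A.1]{LO}, and \cite[\S7]{Bra} for a treatment that includes $p=2$.
\item Its automorphism group acts faithfully on $H^2_{\text{\'et}}(\QQ_\ell)$ \cite[Theorem 1.4]{Keum}.
\item It has no nonzero vector fields \cite[Chapter 9]{Huy}.
\end{itemize}

\begin{proposition}\label{p-aut}
There is a subgroup $\Gamma_0\subset O(N)$ of finite index, preserving $\cC$, with the following property. If $\gamma\in\Gamma_0$ takes some ample class on $X_\eta$ to an ample class, then $\gamma$ is induced by an automorphism of $X_\eta$.
\end{proposition}

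\begin{proof}
In case (b) of Proposition \ref{p-H} the group $O(N)$ is finite, and we take $\Gamma_0=1$. In case (a), let $\Gamma_0$ consist of the isometries that preserve $\cC$ and act trivially on $N^*/N$. Suppose that $\gamma\in\Gamma_0$ and that $h$ and $\gamma h$ are ample.

Let $s_1,\dots,s_r$ be the equations of $X_\eta$ in $Z_{k(P)}$, and let $s_1',\dots,s_r'$ be those of a smooth surface section. The equations $s_i+\lambda s_i'$ define a scheme $\cS$ over $k(P)[\lambda]_{(\lambda)}$. It is regular because its special fiber $X_\eta$ is. Its generic fiber $S$ is a smooth $K3$ surface over $\kappa=k(P)(\lambda)$. The lattice $N=\Pic(Z)$ embeds in $\Pic(S)$, and $h$ and $\gamma h$ are relatively ample on $\cS$. By Lemma \ref{l-ext} it is enough to realize $\gamma$ on $S$.

If the characteristic is positive, lift $S_{\bar\kappa}$ together with $N$ to characteristic zero. There the map that equals $\gamma$ on $N$ and the identity on $N^\perp$ preserves the integral second cohomology, since $\gamma$ is trivial on $N^*/N$. It is a Hodge isometry taking an ample class to an ample class. By the Torelli theorem it comes from an automorphism.

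After a finite extension of the base, Lemma \ref{l-ext} specializes this to an automorphism $g$ of $S_{\bar\kappa}$. On $H^2_{\text{\'et}}(\QQ_\ell(1))$ it acts as $\gamma$ on $N$ and as the identity on $N^\perp$. This action commutes with the Galois group of $\kappa$. There are no vector fields, so $g$ is defined over the separable closure of $\kappa$. By faithfulness it equals each of its conjugates, and so it is defined over $\kappa$.
\end{proof}

\begin{corollary}\label{c-cover}
Every automorphism of $X_\eta$ extends to a pseudo-automorphism of $X$ over $P$. There are finitely many cells in $\Nef(X_\eta)$ whose translates under $\Aut(X_\eta)$ cover its interior. The same is true of $\Nef(X'/P)$ and $\Aut(X'/P)$ for every model $X'$.
\end{corollary}

\begin{proof}
The first statement is Lemma \ref{l-ext} at the points of codimension one of $P$. Let $\cK$ be one of the two cones. Choose finitely many cells $\sigma_i$ whose $\Gamma_0$-translates cover $\cC_+$. Discard those with no translate in $\cK$, and move the others into $\cK$. By Lemma \ref{l-cell}, every interior point of $\cK$ lies in some $\gamma\sigma_i\subset\cK$. Then $\gamma$ takes an interior point of $\cK$ to an interior point, so it comes from $\Aut(X_\eta)$ by Proposition \ref{p-aut}. If $\cK=\Nef(X'/P)$, the resulting pseudo-automorphism of $X'$ takes an $f$-ample class to an $f$-ample class, so it is an automorphism.
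\end{proof}

\subsection{Flops}

Normality of the fibers can be lost under a flop, so we keep track of a weaker property.

\begin{definition}
Let $E$ be a prime divisor over a model $X'$ whose center is a proper subset of the fiber over a closed point $t$. We call $E$ \emph{bad} if $a(E)\leq(n-3)\ord_E\fm_t$. The model is \emph{good} if the center of every bad divisor is an isolated singular point of a fiber.
\end{definition}

There are no bad divisors when $n=3$. In general $X$ itself is good. Indeed, its fibers have isolated singularities, and if the center of $E$ meets the smooth locus of the fiber, then \eqref{e-jac} gives $a(E)\geq(n-2)\ord_E\fm_t$.

\begin{lemma}\label{l-avoid}
Let $D$ be an $f$-nef divisor with $D^2>0$ on a good model. No $D$-trivial curve in a fiber passes through the center of a bad divisor.
\end{lemma}

\begin{proof}
Suppose that such a curve $L\cong\PP^1$, with ideal $\fp$, lies in the fiber $S$ over $t$ and contains the center of a bad divisor $E$. Then $r\geq2$, and $S$ is smooth at the generic point of $L$. So local parameters at $t$ give an injection $\OO_L^{\,r}\to\fp/\fp^2$ into a bundle of rank $r+1$ and degree $2$.

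Let $\tau_1(x)\leq\dots\leq\tau_r(x)$ be its elementary divisors at a point $x\in L$. The cokernel modulo torsion is a line bundle of degree $2-\sum_x\sum_i\tau_i(x)$. Near $x$ there are coordinates $z,u_1,\dots,u_{r+1}$ with $\fp=(u_1,\dots,u_{r+1})$, and generators $f_i$ of the ideal of $S$, such that
\[
f_i\equiv z^{\tau_i}u_i\pmod{\fp^2}.
\]
Blow up $x$, and use the coordinates $z$ and $u_i/z$. Replace $f_i$ by $f_i/z$ if $\tau_i=0$, and by $f_i/z^2$ otherwise. The new functions vanish on the strict transform of $S$ and have the same form as before, with each positive $\tau_i$ lowered by one. The degree of the line bundle goes up by one.

After $\tau_r(x)$ such blowups over each $x$, the strict transform of $S$ is smooth along that of $L$, and the conormal bundle of this curve has degree $2-\sum_x\sum_{i<r}\tau_i(x)$. The curve cannot move in the surface, by Lemma \ref{l-semi}. So this degree is positive. Hence at every $x$ we have $\tau_1=\dots=\tau_{r-2}=0$ and $\tau_{r-1}\leq1$.

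Take $x$ to be the center of $E$, and put $b=\ord_E\fm_t$, so that $\ord_Ef_i\geq b$. If $\tau_{r-1}=0$, then $f_1,\dots,f_{r-1}$ are part of a coordinate system, and \eqref{e-jac} gives $a(E)>(r-1)b$.

If $\tau_{r-1}=1$, the quadratic part of $f_{r-1}$ on $\{f_1=\dots=f_{r-2}=0\}$ contains $zu_{r-1}$ but not $z^2$. So it splits off a hyperbolic plane. By the splitting lemma, which holds in every characteristic, there are coordinates $f_1,\dots,f_{r-2},y_1,\dots,y_4$ such that
\[
f_{r-1}\equiv\varphi:=y_1y_2+h(y_3,y_4)\mod (f_1,\dots,f_{r-2})+\fm_x^b .
\]
Then $\ord_E\varphi\geq b$. The functions $f_1,\dots,f_{r-2},\varphi,y_2,y_3,y_4$ have Jacobian $y_2$, so \eqref{e-jac} again gives $a(E)>(r-1)b$. As $r-1=n-3$, the divisor $E$ is not bad.
\end{proof}

\begin{lemma}\label{l-reid}
Let $y$ be a closed point of multiplicity at least $3$ on a normal Gorenstein variety $Y$ of dimension $n$. There is a prime divisor $E$ with center $y$ such that $a(E)\leq(n-3)\ord_E\fm_y$.
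\end{lemma}

\begin{proof}
We may pass to the completed local ring $B$. Choose a minimal reduction $x_1,\dots,x_n$ of its maximal ideal $\fm$. Then $B$ is free over $A=k[[x_1,\dots,x_n]]$, of rank equal to the multiplicity. Let $A_0$ be the valuation ring of the blowup of the closed point of $A$, with uniformizer $x=x_n$. Put $B_0=B\otimes_AA_0$, and let $B_1$ be its normalization.

The ring $B_0$ is local and Gorenstein, with maximal ideal $\fn=\fm B_0$. We have $\fn B_1=xB_1$, and $B_0/xB_0$ has length at least $3$. Any maximal ideal of $B_1$ defines an exceptional divisor $E$ of the normalized blowup of $y$, and $\ord_E\fm=\ord_Ex$. Let $\fc$ be the conductor of $B_0\subset B_1$. The blowup of $A$ has discrepancy $n-1$, so duality for the finite extensions gives
\[
a(E)=(n-1)\ord_Ex-\ord_E\fc .
\]
It remains to prove that $\fc\subset x^2B_1$.

The ring $B_0/xB_0$ is Gorenstein of length at least $3$. So $\fn^2\not\subset xB_0$, and its socle is generated by some $s\in\fn^2\subset x^2B_1$. For $\psi\in\fc$ we have $\psi\fn\subset x\psi B_1\subset xB_0$. Hence $\psi=\alpha s+\beta x$ with $\alpha,\beta\in B_0$. If $\beta$ were a unit, $\psi/x$ would be a unit of $B_1$. Then $x\in\fc$ and $\fn^2\subset x^2B_1\subset xB_0$, a contradiction. So $\beta\in\fn$ and $\psi\in x^2B_1$.
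\end{proof}

\begin{proposition}\label{p-flop}
Let $X'$ be a good model, and suppose that a facet of $\Nef(X'/P)$ meets the interior of $\Nef(X_\eta)$. Then this facet defines a small contraction whose flop $X^+$ exists and is a good model.
\end{proposition}

\begin{proof}
Choose $D$ in the relative interior of the facet and ample on $X_\eta$. By Lemma \ref{l-semi} it defines a contraction $g\colon X'\to Y$ over $P$. This is an isomorphism on the generic fiber and at the generic point of every fiber, so it is small. Its fibers have dimension at most one, and all contracted curves are numerically proportional.

Let $T$ be a thickening of a fiber of $g$, lying over $t\in P$ and meeting the fiber $S$ of $f$. The powers of $\fm_t$ filter $\OO_T$ by quotients of sums of copies of $\OO_{T\cap S}$. So $H^1(\OO_T)=0$ by Lemma \ref{l-semi}, and $R^1g_*\OO_{X'}=0$. Since $\omega_{X'}$ is pulled back from $P$, duality shows that $Y$ is Gorenstein and $g$ is crepant.

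Suppose that a point $y\in Y$ over $t$ had multiplicity at least $3$. As $\ord_E\fm_y\leq\ord_E\fm_t$, Lemma \ref{l-reid} would give a bad divisor centered in the curve $g^{-1}(y)$. This contradicts Lemma \ref{l-avoid}. So $Y$ has at worst double points.

We now follow \cite{Kflop}. The completed local ring $B$ at a double point is free of rank two over a power series ring $A$. Let $\iota$ be the covering involution if this extension is separable, and the identity otherwise. For any Weil divisor $M$ on $\operatorname{Spec}B$, the sum $M+\iota^*M$ is pulled back from $A$, so it is principal.

Take $M$ to be the image of a divisor on $X'$ whose negative is $g$-ample. Over $B$, the algebra $\bigoplus_{m\geq0}\OO_Y(mM)$ is isomorphic through $\iota$ to $\bigoplus_{m\geq0}\OO_Y(-mM)$. The latter is finitely generated, and its $\operatorname{Proj}$ is $X'_B$. Finite generation can be checked on completions (see \cite[\S6.1]{KM}), so the flop
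\[
X^+=\operatorname{Proj}_Y\textstyle\bigoplus_{m\geq0}\OO_Y(mM)
\]
exists, and $X^+_B\cong X'_B$ as schemes. Thus $X^+$ is smooth, and the fibers of $X^+\to Y$ have dimension at most one.

Each closed fiber of $X^+\to P$ agrees with that of $X'$ outside finitely many curves. So it is a local complete intersection surface, irreducible and generically reduced, and hence integral. Therefore $X^+$ is a model. The flop is an isomorphism at the generic point of every fiber, so $X'$ and $X^+$ have the same bad divisors. By Lemma \ref{l-avoid} it is an isomorphism near their centers, so $X^+$ is good.
\end{proof}

\begin{corollary}\label{c-chamber}
Every cell $\sigma\subset\Nef(X_\eta)$ lies in $\Nef(X'/P)$ for some model $X'$ obtained from $X$ by finitely many flops.
\end{corollary}

\begin{proof}
Join an interior point of $\Nef(X/P)$ to an interior point of $\sigma$ by a general segment. The segment lies in the interior of $\Nef(X_\eta)$. By Lemma \ref{l-cell} it crosses finitely many members of $\cH$, one at a time. Whenever it leaves the relative nef cone of the current model, flop the facet through which it leaves. The relative nef cone of the flop contains the next piece of the segment. On the last model the relative nef cone contains $\sigma$, by Lemma \ref{l-cell}(2).
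\end{proof}

\subsection{Flips}

Consider an irreducible component of the space of rational curves $R$ on a model, with $G\cdot R>0$. Let $\Loc$ be the locus swept out by these curves. Suppose that those through a general point $x\in\Loc$ form a proper family, and let $\Loc_x$ be their union. Since $-K\cdot R\geq n-2$, we have by \cite[IV.2.6]{Kol}
\begin{equation}\label{e-loc}
\dim\Loc+\dim\Loc_x\geq2n-3 .
\end{equation}
Moreover, every curve in $\Loc_x$ is numerically proportional to $R$ \cite[II.4.21]{Kol}, so $f$ is finite on $\Loc_x$.

This applies to a rational curve of minimal degree in a $K$-negative extremal ray. By \eqref{e-loc}, its deformations cover at least a divisor. This is why no flips are needed.

\begin{proposition}\label{p-poly}
Let $X'$ be a model and $\sigma\subset\Nef(X'/P)$ a rational polyhedral cone. Then
\[
\Mov(X)\cap q^{-1}(\sigma)=\Nef(X')\cap q^{-1}(\sigma).
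\]
This cone is rational polyhedral, and is cut out in $q^{-1}(\sigma)$ by finitely many $K$-negative extremal rays.
\end{proposition}

\begin{proof}
By Mori's cone theorem \cite[III.1.2]{Kol}, the closed cone of curves of $X'$ is generated by its $G$-trivial part and by extremal rational curves $R_i$ with $1\leq G\cdot R_i\leq n+1$. An $f$-ample class becomes ample after adding a multiple of $G$. So every $f$-nef class is nonnegative on the $G$-trivial part, and it is nef exactly when it is nonnegative on all the $R_i$. Movable classes are nonnegative on each $R_i$, because curves in its ray cover at least a divisor. This proves the equality.

By Lemma \ref{l-semi}, integral generators of $\sigma$ lift to nef divisors $D_1,\dots,D_s$. For $a_j\geq0$, the class $\sum a_jD_j+tG$ is nef if and only if
\[
\textstyle\sum_ja_j(D_j\cdot R_i)+t\,(G\cdot R_i)\geq0\quad\text{for all }i .
\]
Fix one of the finitely many values of $G\cdot R_i$. By Dickson's lemma, the corresponding vectors $(D_j\cdot R_i)_j\in\ZZ_{\geq0}^s$ have finitely many minimal elements. The inequalities given by these imply all the others.
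\end{proof}

\section{The nef cone}\label{s-nef}

The next proposition takes the place of the basepoint-free theorem. The use of bend and break in Step 3 follows \cite{CTX}.

\begin{proposition}\label{p-eff}
Every nef divisor $D$ on a model $X'$ has an effective multiple.
\end{proposition}

\begin{proof}
We may assume that $k$ is uncountable and $q(D)\neq0$. Let $\Lambda\subset P$ be a general line and put $W=f^{-1}(\Lambda)$. The fibers of $f$ are reduced and the general one is normal. So $W$ is a normal Gorenstein threefold, with $-K_W\sim G|_W$.

\smallskip\noindent\emph{Step 1: a multiple of $D|_W$ is effective.}
Suppose $D^2>0$. By Riemann--Roch,
\[
\chi(W,mD)=\tfrac16(D|_W)^3m^3+\tfrac14D^2m^2+O(m).
\]
Since $D$ is nef, $h^2(W,mD)=O(m)$ \cite[Theorem 1.4.40]{Laz}. The claim follows.

Suppose $D^2=0$. By Lemma \ref{l-semi}, a multiple of $D|_W$ is the pullback of a nef divisor under a contraction of $W$ onto a normal surface over $\Lambda$. The fibers of this surface over $\Lambda$ are integral because those of $f$ are. They have arithmetic genus zero because $H^1(\OO)$ vanishes on the fibers of $f$. So the surface is a Hirzebruch surface, and its nef divisors are effective.

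\smallskip\noindent\emph{Step 2: the proposition holds if $X'$ is covered by a family of $D$-trivial rational curves to which \eqref{e-loc} applies.}
For general $x$, the closed set $f(\Loc_x)$ has dimension at least $r-1$, so it meets $\Lambda$. Let $U$ parametrize curves of the family with two marked points, and let $a,b\colon U\to X'$ be the evaluation maps. Then some component $U'$ of $b^{-1}(W)$ dominates $X'$ under $a$. Since $\Lambda$ is general, $U'$ meets the locus where $b$ is flat, so it dominates $W$ under $b$.

Choose an effective divisor $B\sim mD|_W$. Take a subvariety of $U'$ that is generically finite over $X'$ under $a$ and is not mapped into $B$ by $b$. Replace it by a normal projective model on which $a$ and $b$ are morphisms, and let $e$ be the degree of $a$. Then $B'=a_*b^*B$ is an effective divisor on $X'$.

Let $\gamma\subset X'$ be a general complete intersection curve, and let $\gamma'$ be a component of $a^{-1}(\gamma)$. Over the normalization of $\gamma'$ our family gives a ruled surface with two sections, which map to $X'$ by $a$ and $b$. The pullback of $D$ to this surface is nef and has degree zero on the fibers, so it is numerically a multiple of a fiber. Hence $D\cdot a_*\gamma'=D\cdot b_*\gamma'$. Summing over $\gamma'$ gives $B'\cdot\gamma=me\,D\cdot\gamma$. As the polarization varies, the curves $\gamma$ span $N_1(X')$. Thus $meD\sim B'$.

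\smallskip\noindent\emph{Step 3: the case $D^2>0$.}
We may assume that $D$ is not big. The polynomial $(D+tG)^n$ is then nonzero and vanishes at $t=0$, say to order $s$. As $t\to0^+$, the number $G\cdot(D+tG)^{n-1}$ has exact order $t^{s-1}$, while $D\cdot(D+tG)^{n-1}=O(t^s)$. Perturbing $D+tG$ for small $t$, we find an ample class $A$ with
\[
2n\,D\cdot A^{n-1}<-K_{X'}\cdot A^{n-1}.
\]
By the theorem of Miyaoka and Mori \cite[II.5.8]{Kol}, a general point of $X'$ lies on a rational curve $R$ with $D\cdot R<1$, that is, $D\cdot R=0$.

Choose a covering family of $D$-trivial rational curves of minimal degree. Its members through a general point form a proper family. They satisfy $G\cdot R>0$ by Lemma \ref{l-semi}(1). So Step 2 applies.

\smallskip\noindent\emph{Step 4: the case $D^2=0$.}
By Proposition \ref{p-poly} we may subtract a nonnegative rational multiple of $G$ and assume that $D$ vanishes on a $K$-negative extremal ray. Consider its rational curves of minimal degree. If they cover $X'$, Step 2 applies. Otherwise \eqref{e-loc} gives a subvariety $\Phi\subset\Loc_x$ of dimension $r$, finite over $P$, on which $D$ is numerically trivial.

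Let $\varphi\colon X'\to Y$ be the contraction over $P$ defined by $D$, so that $\dim Y=r+1$. Then $T=\varphi(\Phi)$ is a divisor on $Y$ that dominates $P$. Let $B$ be the closure in $X'$ of the fiber of $X_\eta\to Y_\eta$ over the point $T_\eta$. Then $B\equiv\alpha D-\beta G$ with $\alpha>0$. Every component of $B$ maps into $T$, so $D$ is numerically trivial on $B$. For an ample class $A$ we obtain
\[
\beta\,(D\cdot G^r\cdot A)=\alpha\,(D\cdot D\cdot G^{r-1}\cdot A)\geq0 .
\]
Since $D\cdot G^r\cdot A>0$, we have $\beta\geq0$. So $\alpha D\equiv B+\beta G$ is effective.
\end{proof}

\begin{theorem}\label{t-nef}
For every model $X'$ we have $\Nef(X')^e=\Nef(X')_+$, and Conjecture \ref{conj}(1) holds for every klt Calabi--Yau pair $(X',\Delta)$. If $n\geq4$, then $\Nef(X)=\Nef(X)^e$ is rational polyhedral.
\end{theorem}

\begin{proof}
Proposition \ref{p-eff} gives $\Nef(X')_+\subset\Nef(X')^e$. The reverse inclusion follows from Lemma \ref{l-cell}(2) and Proposition \ref{p-poly}. Let $\sigma_i\subset\Nef(X'/P)$ be the cells of Corollary \ref{c-cover}. The cones $\Nef(X')\cap q^{-1}(\sigma_i)$ generate a rational polyhedral cone $\Pi$, whose translates under $\Aut(X'/P)\subset\Aut(X',\Delta)$ cover the ample cone. Theorem \ref{t-loo} now gives Conjecture \ref{conj}(1).

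Let $n\geq4$ and $X'=X$. It is enough to show that $\Aut(X/P)$ acts on $N^1(X)$ through a finite group, since then finitely many translates of $\Pi$ cover the ample cone. The classes of curves in $F=C\times P$ are spanned by the class $e$ of a line in $P$ and the class $c$ of $C$. Let $g\in\Aut(X/P)$.

Since $C$ is ample on each fiber, $F\cap gF$ surjects onto $P$. It thus has dimension at least $r\geq2$, and so contains a curve contracted by $F\to C$. Hence $e$ lies in the span of $ge$ and $gc$. Comparing degrees against $G$, we get $e=ge+\alpha\,gc$. By symmetry $ge=e+\beta c$.

If $\alpha=0$, then $F\cdot ge<0$, so $gF=F$ and $gc=c$. If $\alpha\neq0$, then $gc$ is proportional to $c$, and again $gc=c$. As a functional on $N$, the class $c$ is the pairing with $H$, which has positive square. So $\Aut(X/P)$ acts on $N$ through a finite group. If $g$ acts trivially on $N$ and $A$ is ample, then $g^*A=A+\lambda G$, and $A+m\lambda G$ is ample for all $m\in\ZZ$. This forces $\lambda=0$, so $g$ acts trivially on $N^1(X)$.
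\end{proof}

\section{The movable cone}\label{s-mov}

\begin{theorem}\label{t-mov}
We have $\Mov(X)^e=\Mov(X)_+$, and Conjecture \ref{conj}(2) holds for every klt Calabi--Yau pair $(X,\Delta)$. Every SQM of $X$ is a model obtained from $X$ by finitely many flops. In particular, every SQM is smooth.
\end{theorem}

\begin{proof}
Movable classes restrict to nef classes on $X_\eta$. For a cell $\sigma\subset\Nef(X_\eta)$, put
\[
\Pi_\sigma=\Mov(X)\cap q^{-1}(\sigma).
\]
By Corollary \ref{c-chamber} and Propositions \ref{p-poly} and \ref{p-eff}, the cone $\Pi_\sigma$ is rational polyhedral. Its classes are effective, and are nef on a single model obtained from $X$ by flops. By Lemma \ref{l-cell}(2), the union of the $\Pi_\sigma$ contains $\Mov(X)^e$ and all rational points of $\Mov(X)$. So $\Mov(X)^e=\Mov(X)_+$.

Let $\sigma_1,\dots,\sigma_s\subset\Nef(X_\eta)$ be the cells of Corollary \ref{c-cover}. The translates of the $\Pi_{\sigma_i}$ under $\Aut(X_\eta)\subset\PsAut(X,\Delta)$ cover the interior of $\Mov(X)$. Theorem \ref{t-loo}, applied to the cone that they generate, gives the fundamental domain.

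The ample cone of any SQM $X''$ is open in $\Mov(X)$, so it meets the interior of one of the countably many translates of the $\Pi_{\sigma_i}$. Two SQMs with a common ample class are isomorphic. Hence $X''$ is a model obtained from $X$ by flops, and it is a translate of the model attached to one of $\sigma_1,\dots,\sigma_s$.
\end{proof}

\section{Arbitrary fields}\label{s-field}

\begin{theorem}\label{t-field}
Let $Z$ and $V$ be defined over any field $k$, with $Z$ and $C$ smooth over $k$ and $Z$ geometrically connected. Then Conjecture \ref{conj} holds for every klt Calabi--Yau pair $(X,\Delta)$. If $n\geq4$, then $\Nef(X)=\Nef(X)^e$ is rational polyhedral.
\end{theorem}

\begin{proof}
Bars denote the objects attached to the base change $\bar X=X_{\bar k}$. The space $N^1(X)$ is the Galois invariant part of $N^1(\bar X)$. Taking norms shows that the nef, movable and effective cones of $X$ are the intersections of those of $\bar X$ with $N^1(X)$. The last statement therefore follows from Theorem \ref{t-nef}.

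Define $\cC$, $\cH$ and cells using the hyperbolic sublattice $N=\Pic(X_\eta)$ of $\bar N$. Orthogonal projection to $N_\RR$ does not decrease squares. So a member of $\bar\cH$ that meets the interior of $\cC$ either contains $N$ or restricts to a member of $\cH$. Consequently Lemma \ref{l-cell} holds for $\Nef(X_\eta)$ and $\Nef(X/P)$.

For the same reason, a cell $\sigma\subset\Nef(X_\eta)$ lies in $\Nef(X'/\bar P)$ for a model $X'$ of $\bar X$: take any model on which an interior point of $\sigma$ is $f$-nef. By Propositions \ref{p-poly} and \ref{p-eff}, the cone $\Pi_\sigma=\Mov(X)\cap q^{-1}(\sigma)$ is rational polyhedral, effective and nef on $X'$. If $\sigma\subset\Nef(X/P)$ we may take $X'=\bar X$.

The proof of Proposition \ref{p-aut} applies to $N$. The one thing to check is that the smooth surface section can be chosen over $k(P)$, and this holds because $k(P)$ is infinite. Corollary \ref{c-cover} follows for $X_\eta$ and for $X$. The proofs of Theorems \ref{t-nef} and \ref{t-mov} now give both fundamental domains.

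It remains to count SQMs. Up to pseudo-automorphisms, an SQM $X''$ has an ample class $D$ in the interior of one of finitely many cones $\Pi_\sigma$. The variety $\bar X''$ is $S_2$ and is smooth in codimension one, so it is normal. Let $X'$ be the model attached to $\sigma$. Since $D$ is nef on $X'$, the negativity lemma shows that $X'\dashrightarrow\bar X''$ is a morphism that contracts exactly the $D$-trivial curves. These curves are the same for all $D$ in the interior of $\Pi_\sigma$. So $\sigma$ determines $\bar X''$. Ampleness can be checked over $\bar k$, so $\sigma$ also determines $X''$.
\end{proof}

\end{document}
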